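# The Dispersion of General Stationary Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Kostina conjectured that the dispersion of a source with memory equals the limiting normalized variance of its $\mathsf d$-tilted information whenever that information obeys a central limit theorem (CLT). We prove the conjecture for every stationary source whose CLT holds locally uniformly in the distortion level. The alphabets are arbitrary, the distortion measure may be unbounded, and neither mixing nor ergodicity is assumed. If the CLT is joint across nearby levels, the Gaussian approximation holds at every excess-distortion probability. A CLT at a single level does not suffice: we construct an ergodic ternary source that has one, yet has infinite operational dispersion under Hamming distortion. The positive results follow from a general formula that expresses the minimum code size through the maximum of the tilted information over slopes. As an application, we obtain the Gaussian approximation under squared error for non-Gaussian long-memory linear processes and for a broad class of nonlinear processes that need not be mixing.

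## I. Introduction

The rate-distortion function $\mathbb R(d)$ gives the least rate at which a source can be reproduced within distortion $d$ as the blocklength $n$ grows [2]. For memoryless sources, Ingber and Kochman [3] and Kostina and Verdú [4] determined the price of a finite $n$. If distortion $d$ may be exceeded with probability $\epsilon$, the minimum rate is

$$R(n,d,\epsilon)=\mathbb R(d)+\sqrt{\frac{\mathbb V(d)}{n}}\,Q^{-1}(\epsilon)+o\Big(\frac1{\sqrt n}\Big),\tag{1}$$

where $\mathbb V(d)$ is the variance of the $\mathsf d$-tilted information.

Tian and Kostina [1], [5] extended (1) to the Gauss–Markov source, with $\mathbb V(d)$ the limiting normalized variance of the $n$-letter tilted information. Taşçı and Kostina [6] treated sources with independent components, and through them Gaussian autoregressive sources. These proofs rest on an orthogonal transformation that removes the memory. The last open problem in [1] asks how widely the variance formula applies. It conjectures that a result of central limit type for the tilted information is enough.

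The converse half of the conjecture follows from [4]. The difficulty is achievability. The known proofs estimate the probability of a distortion ball under the optimal reproduction distribution, and for a general source almost nothing is known about that distribution. A code that minimizes length plus a multiple of distortion avoids this estimate, but it does not meet the distortion constraint. Fluctuations of order $\sqrt n$ in the tilted information are compatible with deviations of order $n^{3/4}$ in its total distortion.

In this paper, we remove that deviation by coding a small terminal part of the source in geometrically shrinking blocks, each of which corrects the distortion left by its predecessors. The analysis uses union bounds across blocks and never needs independence. It yields a second-order formula for general stationary sources (Theorem 1), from which we derive the conjecture (Theorem 2) and the approximation (1) (Theorem 3). Theorem 4 shows that the local uniformity in our hypothesis cannot be dropped. Theorem 5 verifies the hypothesis for sources with long memory and for sources without mixing.

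Section II formulates the problem, and Section III states the results. Sections IV and V prove the two halves of Theorem 1. Section VI lists open problems, and the appendices contain the remaining proofs.

*Notations:* Logarithms are natural. We write $Q$ for the standard Gaussian tail function, $\|\cdot\|_p$ for the $L^p$ norm, and $\Rightarrow$ for convergence in distribution. The symbols $O_P$ and $o_P$ refer to order in probability. The constant $C$ may change from line to line.

## II. Problem Formulation

### A. Operational definitions

Let $\{X_t\}$ be a stationary source. The source and reproduction alphabets $\mathcal X,\mathcal Y$ are standard Borel, $\mathsf d:\mathcal X\times\mathcal Y\to[0,\infty)$ is measurable, and $\mathsf d_n(x,y)\triangleq\sum_{t=1}^n\mathsf d(x_t,y_t)$.

Let $M^\star(n,d,\epsilon)$ be the least size of a codebook $\mathcal C\subset\mathcal Y^n$ with $\mathbb P[\min_{y\in\mathcal C}\mathsf d_n(X^n,y)>nd]\le\epsilon$, and let $R(n,d,\epsilon)\triangleq\frac1n\log M^\star(n,d,\epsilon)$. The *operational dispersion* [4] is

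$$V(d)\triangleq\lim_{\epsilon\to0}\limsup_{n\to\infty}\ n\left(\frac{R(n,d,\epsilon)-\mathbb R(d)}{Q^{-1}(\epsilon)}\right)^2 .\tag{2}$$

### B. Informational definitions

Let $\mathbb R_n(d)\triangleq\frac1n\inf\{I(X^n;Y^n):\mathbb E\,\mathsf d_n(X^n,Y^n)\le nd\}$ and $\mathbb R\triangleq\lim_n\mathbb R_n=\inf_n\mathbb R_n$. For a slope $\mu>0$ and a distribution $\nu$ on $\mathcal Y^n$, define

$$\Lambda_\nu(x,\mu)\triangleq-\log\int e^{-\mu\mathsf d_n(x,y)}\nu(dy),\qquad F_n(\mu)\triangleq\inf_\nu\mathbb E\,\Lambda_\nu(X^n,\mu).\tag{3}$$

It is classical [8], [9] that

$$F_n(\mu)=\inf_{P_{Y^n|X^n}}\{I(X^n;Y^n)+\mu\,\mathbb E\,\mathsf d_n(X^n,Y^n)\}=n\inf_u\{\mathbb R_n(u)+\mu u\}.$$

A minimizer $\nu$ in (3) is the output distribution of the optimal test channel, which is proportional to $e^{-\mu\mathsf d_n(x,y)}\nu(dy)$. The function $F\triangleq\lim_nF_n/n=\inf_nF_n/n$ is concave, and $F(\mu)=\inf_u\{\mathbb R(u)+\mu u\}$.

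We fix $d$ and make two standing assumptions, which correspond to those of [1]:

1. $\mathbb R_1$ is finite near $d$, and the infimum in (3) is attained for all $n$ and $\mu$, say by $\nu_{n,\mu}$.
2. $\mathbb R$ is differentiable at $d$, and $\lambda\triangleq-\mathbb R'(d)>0$.

The *tilted information at slope* $\mu$ is

$$\jmath_n(\mu)\triangleq f_n(\mu)-\mu nd,\qquad\text{where } f_n(\mu)\triangleq\Lambda_{\nu_{n,\mu}}(X^n,\mu).$$

The $\mathsf d$-tilted information of [1], [4] is $\jmath(X^n,d)=\jmath_n(\lambda_n)$, where $\lambda_n\triangleq-\mathbb R_n'(d)$. This derivative exists by Lemma 1 below, and $\lambda_n\to\lambda$ by convexity. The *informational dispersion* is

$$\mathbb V(d)\triangleq\limsup_{n\to\infty}\tfrac1n\operatorname{Var}[\jmath(X^n,d)].$$

The conjecture of [1] is that $V(d)=\mathbb V(d)$. We will also use

$$\omega(h)\triangleq F(\lambda)+hd-F(\lambda+h),\qquad h>-\lambda.$$

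This function is convex and nonnegative. By assumption 2, it vanishes only at $h=0$.

### C. Related work

Kontoyiannis [10] and Kontoyiannis and Zhang [11] characterized variable-length compression of arbitrary sources through the probabilities of distortion balls. Oğuz and Anantharam [12] studied pointwise redundancy for sources with memory. Kostina [13] obtained convergence rates of order $1/\sqrt n$ for a class of such sources at low distortion. Krishnamachari [7] proved that the normalized variance of the tilted information converges for the binary symmetric Markov source. None of these works identifies the operational dispersion of a general source.

Several of our ingredients are known. Fixed-slope coding was developed by Yang, Zhang and Berger [14]. Lemma 2 is a version, for many slopes at once, of one-shot variable-length bounds such as those of Li [15]. Its mixture codebook follows [11]. Adapting a Lagrange multiplier to a remaining budget is standard in video coding [16]. The main new ingredient is Lemma 4, a control rule whose loss is negligible at second order for any shape of $\mathbb R$.

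## III. Main Results

### A. A general formula

Let $\mathcal G_n\triangleq\{\lambda i/(2n):n\le i\le4n\}$, a grid in $[\lambda/2,2\lambda]$ that contains $\lambda$. Define

$$J_n\triangleq\max_{\mu\in\mathcal G_n}\jmath_n(\mu),\qquad q_n(\epsilon)\triangleq\min\{r:\mathbb P[J_n>r]\le\epsilon\}.$$

For a fluctuation exponent $\alpha\in(0,1)$, put

$$Z_n(\mu)\triangleq n^{-\alpha}\big(f_n(\mu)-nF(\mu)\big),\qquad\Omega_n(h)\triangleq n^{1-\alpha}\omega(h).$$

Since $F(\lambda)=\mathbb R(d)+\lambda d$,

$$\jmath_n(\lambda+h)=n\mathbb R(d)+n^\alpha\big(Z_n(\lambda+h)-\Omega_n(h)\big).\tag{4}$$

A limit as $(n,\mu)\to(\infty,\lambda)$ is taken along all sequences $\mu_n\to\lambda$, including the constant one.

**Theorem 1 (General formula).** *Suppose that, as $(n,\mu)\to(\infty,\lambda)$,*

$$\mathbb EZ_n(\mu)\to0,\qquad\lim_{\tau\to\infty}\limsup\ \mathbb E\big[|Z_n(\mu)|^{1/\alpha}\,\mathbb 1\{|Z_n(\mu)|>\tau\}\big]=0.\tag{5}$$

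*Then for all $\epsilon\in(0,1)$, all $0<\delta<\min(\epsilon,1-\epsilon)$ and all large $n$,*

$$q_n(\epsilon+\delta)-2\log n\ \le\ \log M^\star(n,d,\epsilon)\ \le\ q_n(\epsilon-\delta)+\delta n^\alpha.$$

The proof is in Sections IV and V. Condition (5) requires only that the fluctuations be of order at most $n^\alpha$ and that the bias be smaller. No limit law is assumed.

### B. Dispersion and the Gaussian approximation

In this subsection $\alpha=1/2$. We say that the *CLT holds at $d$ with variance $v\ge0$* if

$$Z_n(\mu)\Rightarrow\mathcal N(0,v)\quad\text{and}\quad\mathbb EZ_n(\mu)^2\to v\qquad\text{as }(n,\mu)\to(\infty,\lambda).\tag{6}$$

**Theorem 2 (Dispersion).** *For every stationary source satisfying (6),*

$$V(d)=\lim_{n\to\infty}\tfrac1n\operatorname{Var}[\jmath(X^n,d)]=v.$$

*The same holds with $\liminf$ in place of $\limsup$ in (2).*

The hypothesis can be stated in terms of distortion levels. Write $\zeta_n(u)\triangleq(\jmath(X^n,u)-n\mathbb R(u))/\sqrt n$.

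**Corollary 1.** *Let $\mathbb R$ be finite and strictly convex on an open interval $\mathcal I$.*

*(a) Let $d\in\mathcal I$. If $\zeta_n(d_n)\to\mathcal N(0,v)$ in distribution and second moment for every sequence $d_n\to d$, then (6) holds and $V(d)=\mathbb V(d)$.*

*(b) If $\zeta_n(u)$ converges to a centered normal law in distribution and second moment for each fixed $u\in\mathcal I$, then $V(d)=\mathbb V(d)$ for all $d\in\mathcal I$ outside a meager set.*

Definition (2) concerns small $\epsilon$. The next theorem treats every $\epsilon$.

**Theorem 3 (Gaussian approximation).** *Assume (6). Then (1) holds for all $\epsilon\in(0,1)$ if and only if*

$$J_n-\jmath_n(\lambda)=o_P(\sqrt n).\tag{7}$$

*In particular, (1) holds if the CLT is joint, meaning that for every $h_n\to0$, all subsequential limits of $\big(Z_n(\lambda),Z_n(\lambda+h_n/2),Z_n(\lambda+h_n)\big)$ are Gaussian vectors.*

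Theorems 2 and 3 and Corollary 1 are proved in Appendix B. Under its most literal reading, with a CLT at the level $d$ alone, the conjecture is false.

**Theorem 4 (One level is not enough).** *There are a stationary ergodic source on $\{0,1,2\}$ with Hamming distortion, and a level $d$ near which $\mathbb R$ is smooth and strictly convex, such that $\zeta_n(d)$ converges to $\mathcal N(0,\frac19\log^24)$ in distribution and second moment, while $V(d)=\infty$.*

*Proof.* Appendix C.

### C. Sources with long memory or without mixing

**Theorem 5.** *Let $\mathcal X=\mathcal Y$ be the real line and $\mathsf d(x,y)=(x-y)^2$. Let $\{\xi_t\}_{t\in\mathbb Z}$ be i.i.d., and let $\beta>1/2$. Suppose that one of the following holds.*

*(i) $X_t=\varphi\big((\xi_{t+i})_{i\in\mathbb Z}\big)$, with $\mathbb EX_0^4<\infty$ and $\big\|X_0-\mathbb E[X_0\mid\xi_{-r},\dots,\xi_r]\big\|_4=O(r^{-\beta})$.*

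*(ii) $X_t=\sum_{i\ge0}\psi_i\xi_{t-i}$, with $\mathbb E\xi_0=0$, $\mathbb E\xi_0^4<\infty$, $\psi_i\to0$ and $|\psi_{i+1}-\psi_i|=O(i^{-1-\beta})$.*

*Then at every $d>0$ where $\mathbb R$ is positive and differentiable, $\frac1n\operatorname{Var}[\jmath(X^n,d)]$ converges and (1) holds for all $\epsilon\in(0,1)$.*

*Proof.* Appendix D.

Class (i) includes deterministic chaotic sources such as the doubling map $X_{t+1}=2X_t\bmod1$, which is not strongly mixing. Class (ii) includes the causal stationary fractional ARIMA processes with any memory parameter below $1/2$. Their partial sums can fluctuate much more than $\sqrt n$. In neither class do the innovations need a density.

### D. Technical tools

The following three lemmas are proved in Appendix A. We often use the fact that $\mathbb Ee^\Delta\le1$ implies $\mathbb E\Delta_+\le1$, $\|\Delta_+\|_2\le\sqrt2$ and $\mathbb P[\Delta>\gamma]\le e^{-\gamma}$.

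**Lemma 1.**

*(a) (Csiszár [8].) For every $\nu$, $\ \mathbb E\exp\big(f_n(\mu)-\Lambda_\nu(X^n,\mu)\big)\le1$.*

*(b) The variable $f_n(\mu)$ is almost surely independent of the choice of minimizer, and is continuous in probability in $\mu$. If $\mu\le\mu'$, then $\mathbb E\exp(f_n(\mu)-f_n(\mu'))\le1$.*

*(c) On any open interval where $\mathbb R_n$ is finite and positive, it has a continuous negative derivative.*

*None of these statements uses stationarity.*

Give the $i$-th word of a list the length $\ell_i\triangleq\log\big(2i(1+\log i)^2\big)$, so that $\sum_ie^{-\ell_i}\le1$.

**Lemma 2 (One list for all slopes).** *For each $m\ge2$ there is a random list $Y_1,Y_2,\ldots\in\mathcal Y^m$, independent of the source, such that*

$$g_m(\mu)\triangleq\min_i\{\ell_i+\mu\,\mathsf d_m(X^m,Y_i)\}$$

*satisfies, for all $\mu\in[\lambda/2,2\lambda]$,*

$$\mathbb Ee^{f_m(\mu)-g_m(\mu)}\le1,\qquad\mathbb E|g_m(\mu)-f_m(\mu)|\le C\log m.$$

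Given the source block, we assign to each word a *saving* $u_i$ and a *cost* $c_i$:

$$u_i\triangleq d-\frac{\mathsf d_m(X^m,Y_i)}m,\qquad c_i\triangleq\frac{\ell_i+\lambda\,\mathsf d_m(X^m,Y_i)}m-F(\lambda).$$

Then

$$\ell_i=m\big(\mathbb R(d)+c_i+\lambda u_i\big).\tag{8}$$

The block's empirical version of $\omega$ is

$$\hat\omega(h)\triangleq\max_i\{hu_i-c_i\}=\omega(h)-\frac{g_m(\lambda+h)-mF(\lambda+h)}m.\tag{9}$$

Since $\ell_i\to\infty$, this is locally a maximum of finitely many affine functions. A word attaining the maximum is called *optimal at $h$*. Its saving is a subgradient of $\hat\omega$ at $h$, and its cost is $hu-\hat\omega(h)$. Each one-sided derivative of $\hat\omega$ at $h$ is the saving of some word optimal at $h$.

For $\tau>0$ and large $n$, the set $\{\Omega_n\le3\tau\}$ is a compact interval that shrinks to $0$. For $N\ge3$, let the net $\mathcal N_n(\tau,N)$ consist of $0$ and of $N+1$ equally spaced points spanning this interval.

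**Lemma 3.** *If $A$ is convex on $(-\lambda,\infty)$ and $|A-\Omega_n|\le\tau$ on $\mathcal N_n(\tau,N)$, then*

$$\inf A\ge\min_{\mathcal N_n(\tau,N)}A-\frac{10\tau}{N-2}.$$

## IV. Converse

We use the argument of [4, Th. 7], which applies at every slope. Lemma 1(a), with $\nu$ a point mass at $y$, gives

$$\mathbb E\big[e^{\jmath_n(\mu)}\,\mathbb 1\{\mathsf d_n(X^n,y)\le nd\}\big]\le1.$$

Summing over a codebook of size $M$ shows that

$$\mathbb P\big[X^n\text{ is covered},\ \jmath_n(\mu)>\log M+2\log n\big]\le n^{-2}.\tag{10}$$

A union bound over $\mathcal G_n$ gives $\mathbb P[J_n>\log M^\star+2\log n]\le\epsilon+(3n+1)n^{-2}$. This proves the lower bound in Theorem 1. ∎

## V. Achievability

### A. Outline of the achievability proof

We cut the source into $k$ equal *head* blocks, a *tail* of geometrically shrinking blocks, and one short *final* block. Each block uses the list of Lemma 2.

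The head blocks share a single slope, chosen after the source is observed. Their total length accounts for $J_n$, and they leave a residual excess distortion. The tail reduces the residual to $o(n^\alpha)$, and the final block absorbs what remains. The decoder needs only the list indices, so the slopes are never transmitted.

### B. Blocks and good events

Fix $\eta>0$ and an integer $k$, and let $n$ be large. Put $\rho=0.95$, so that $\sum_{j\ge1}\rho^j=19$, and define

$$m_0\triangleq\Big\lfloor\frac{n-n^\alpha/\log n}{k+19}\Big\rfloor,\qquad m_j\triangleq\lfloor\rho^jm_0\rfloor.$$

Let $T$ be the first index with $m_T\le n^\alpha/\log^2n$. The head blocks have length $m_0$, and the tail blocks have lengths $m_1,\dots,m_T$. The final block has the remaining length $m_*\sim n^\alpha/\log n$. For large $n$ we have $m_{j-1}\le1.1\,m_j$.

Let $\theta\triangleq\rho^{\alpha/2-1}>1$, and let $\kappa_j\triangleq\eta\theta^jn^\alpha/m_0$ for $-1\le j\le T+1$. Then

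$$\tfrac12\eta n^\alpha\rho^{j\alpha/2}\le m_j\kappa_j\le\eta n^\alpha\rho^{j\alpha/2},\qquad0\le j\le T.\tag{11}$$

Since $\rho^T=O(n^{\alpha-1})$, it follows that $\kappa_{T+1}\to0$. Hence there are points $a_j<0<b_j$, tending to $0$ uniformly in $j$, with $\omega(a_j)=\omega(b_j)=\kappa_j$. Define

$$w_j\triangleq b_j-a_j,\qquad z_j\triangleq\frac{a_j+b_j}2,\qquad r_j\triangleq\frac{\kappa_{j+1}-\kappa_j}{a_j-a_{j+1}},\qquad s_j\triangleq\frac{\kappa_{j+1}-\kappa_j}{b_{j+1}-b_j}.$$

By convexity, $r_j$ and $s_j$ are positive, nondecreasing in $j$, and bounded by a constant. Moreover, $\kappa_j/w_j\le\min(r_j,s_j)$.

Let $\varepsilon_0\triangleq(1-1/\theta)/4$. A block is *good at level $j$* if $|\hat\omega-\omega|\le\varepsilon_0\kappa_j$ at the eight points

$$0,\ z_j,\ a_{j-1},\ a_j,\ a_{j+1},\ b_{j-1},\ b_j,\ b_{j+1}.$$

For such a block, comparison of subgradients with secants shows that an optimal word has saving

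$$\begin{aligned}\tfrac12s_{j-1}\le u&\le2s_j&&\text{at }b_j,\\ -2r_j\le u&\le-\tfrac12r_{j-1}&&\text{at }a_j,\\ |u|&\le3\kappa_j/w_j&&\text{at }z_j.\end{aligned}\tag{12}$$

We also have

$$\min\{\hat\omega(a_j),\hat\omega(b_j)\}>\max\{\hat\omega(0),0\},\qquad|\hat\omega|\le2\kappa_j\ \text{ on }[a_j,b_j].\tag{13}$$

For the last bound, convexity gives $\hat\omega\le\frac54\kappa_j$ on the interval. It then gives $\hat\omega(h)\ge2\hat\omega(z_j)-\hat\omega(2z_j-h)\ge-\frac74\kappa_j$.

### C. The control lemma

For a choice of words in several blocks, call $D\triangleq-\sum mu$ the *excess distortion* and $\Gamma\triangleq\sum mc$ the *total cost*. Let

$$S(h)\triangleq m_0\sum_{i=1}^k\hat\omega_i(h),$$

where the sum runs over the head blocks. The next lemma is deterministic.

**Lemma 4.** *Suppose that every head block is good at level $0$, and that tail block $j$ is good at level $j$ for $1\le j\le T$. Then words can be chosen in the head and tail so that*

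$$|D|\le Cm_T,\qquad\Gamma\le-\inf S+14\sum_{j=0}^Tm_j\kappa_j.$$

*Proof.* Let $D_j$ and $\Gamma_j$ be the totals over the head and the first $j$ tail blocks. Define the potential $\Psi_j(D)\triangleq\max(a_jD,b_jD)$, which is nonnegative and $w_j$-Lipschitz. We maintain two invariants:

$$-5m_jr_j\le D_j\le5m_js_j,\tag{14}$$

$$\Gamma_j+\Psi_j(D_j)\le-\inf S+14\sum_{i=0}^jm_i\kappa_i.\tag{15}$$

At $j=T$ they prove the lemma.

*The head.* By (13), $S$ attains its minimum at some $\hat h\in(a_0,b_0)$. Let $u_i^-\le u_i^+$ be the one-sided derivatives of $\hat\omega_i$ at $\hat h$. Then $\sum_iu_i^-\le0\le\sum_iu_i^+$. Put $U^+\triangleq\max_iu_i^+\ge0$ and $U^-\triangleq-\min_iu_i^-\ge0$. By (12) and (13),

$$U^+\le2s_0,\qquad U^-\le2r_0,\qquad(b_0-\hat h)U^+\le4\kappa_0,\qquad(\hat h-a_0)U^-\le4\kappa_0.$$

Start with the words whose savings are $u_i^-$, and switch the blocks one at a time to the words whose savings are $u_i^+$. The excess distortion moves from a nonnegative to a nonpositive value, in steps of size at most $m_0(U^-+U^+)$. At some stage, therefore, $D_0\in[-m_0U^-,m_0U^+]$, and (14) holds.

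All the chosen words are optimal at $\hat h$, so $\Gamma_0=-\hat hD_0-S(\hat h)$. Hence

$$\Gamma_0+\Psi_0(D_0)=-S(\hat h)+\max\{(a_0-\hat h)D_0,\ (b_0-\hat h)D_0\}\le-\inf S+4m_0\kappa_0.$$

*Tail block $j$.* Assume $D_{j-1}\ge0$. The other case is symmetric, with $a_j,r_j$ in place of $b_j,s_j$. By (14), the change of potential costs

$$\Psi_j(D_{j-1})-\Psi_{j-1}(D_{j-1})\le5m_{j-1}s_{j-1}(b_j-b_{j-1})\le6m_j\kappa_j.\tag{16}$$

Let $u$ be the saving of a word optimal at $b_j$.

*Case 1: $m_ju\le D_{j-1}$.* Use this word. By (12),

$$0\le D_j\le\big(5m_{j-1}-\tfrac12m_j\big)s_{j-1}\le5m_js_j.$$

Its cost satisfies

$$m_jc=m_j\big(b_ju-\hat\omega(b_j)\big)\le b_jm_ju=\Psi_j(D_{j-1})-\Psi_j(D_j).$$

Together with (16), this gives (15).

*Case 2: $m_ju>D_{j-1}$.* Then $0\le D_{j-1}<2m_js_j$. Use instead a word optimal at $z_j$. By (12),

$$|D_j-D_{j-1}|\le3m_j\kappa_j/w_j\le3m_j\min(r_j,s_j),$$

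so (14) holds, and $\Psi_j$ grows by at most $3m_j\kappa_j$. Since $|z_j|\le w_j$, (12) and (13) bound the cost of this word by $c\le5\kappa_j$. Adding (16), the left side of (15) grows by at most $14m_j\kappa_j$. ∎

### D. Achievability proof

Fix a small $\delta>0$. By (5), there is $h_*\in(0,\lambda/2]$ such that $\mathbb E|Z_m(\lambda+h)|\le C$ for all large $m$ and all $|h|\le h_*$. By (9), Lemma 2 and stationarity, every block of large length $m$ satisfies

$$m\,\mathbb E|\hat\omega(h)-\omega(h)|\le Cm^\alpha,\qquad|h|\le h_*.\tag{17}$$

*Step 1: parameters.* Using (11), choose $\eta$ so that $14\sum_jm_j\kappa_j\le\delta n^\alpha$.

Let $N=\lceil10\tau/\delta\rceil+2$. By (5), $\tau\limsup\mathbb P[|Z_n(\mu)|>\tau/2]\to0$ as $\tau\to\infty$. We can therefore fix $\tau\ge2\delta$ such that, for large $n$, with probability at least $1-\delta$,

$$|Z_n(\lambda+h)|\le\tau/2\quad\text{for all }h\in\mathcal N_n\triangleq\mathcal N_n(\tau,N).\tag{18}$$

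None of $\eta,\tau,N$ depends on $k$, which we take large next.

*Step 2: all blocks are good.* By (11), (17) and Markov's inequality, tail block $j$ fails to be good with probability at most $C\eta^{-1}k^{-\alpha}\rho^{j\alpha/2}$. The sum over $j$ is $O(k^{-\alpha})$.

For a head block, the allowed value of $m_0|\hat\omega-\omega|$ is $\varepsilon_0\eta n^\alpha\ge\varepsilon_0\eta k^\alpha m_0^\alpha$. By Lemma 2, its failure probability is asymptotically at most

$$8\limsup\mathbb P\big[|Z_m(\mu)|>\varepsilon_0\eta k^\alpha/2\big].$$

By (5), this is $o(1/k)$ as $k\to\infty$. So for large $k$ and then large $n$, the hypothesis of Lemma 4 holds with probability at least $1-\delta$.

*Step 3: comparison with $J_n$.* Let $h\in\mathcal N_n$ and $\mu=\lambda+h$. Regard the last $n'\triangleq n-km_0$ symbols as one block, and note that $n'\le20n/k$. Let $\Delta$ be the sum of the variables $f(\mu)$ of the resulting $k+1$ blocks, minus $f_n(\mu)$.

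Lemma 1(a), applied to the product of the blocks' minimizers, gives $\mathbb Ee^{-\Delta}\le1$. The first part of (5) and $F_n\ge nF$ give $\mathbb E\Delta\le o(n^\alpha)$. Hence $\mathbb E|\Delta|=o(n^\alpha)$. Put $A\triangleq n^{-\alpha}S$. By (9) and Lemma 2,

$$\mathbb E\big|A(h)-\Omega_n(h)+Z_n(\lambda+h)\big|\le\frac{60\tau}k+C\Big(\frac{20}k\Big)^\alpha+o(1).$$

For large $k$ and $n$, with probability at least $1-\delta$, the expression inside the expectation is at most $\delta$ at every net point. If (18) also holds, Lemma 3 and (4) give

$$n\mathbb R(d)-\inf S\le\max_{h\in\mathcal N_n}\jmath_n(\lambda+h)+2\delta n^\alpha.\tag{19}$$

Rounding $\lambda+h$ up to $\mathcal G_n$ and using Lemma 1(b), we see that the maximum is at most $J_n+O_P(1)$.

*Step 4: the final block.* Use a word optimal at $h_*$. Its saving is at least $(\hat\omega(h_*)-\hat\omega(0))/h_*$, which tends in probability to $\omega(h_*)/h_*>0$ by (17). Since $m_T=o(m_*)$, this block cancels the excess distortion left by Lemma 4 with probability tending to one. Its length is at most $g_{m_*}(\lambda+h_*)=O_P(m_*)=o_P(n^\alpha)$.

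*Step 5: the codebook.* Combine (8), Lemma 4 and (19). With probability at least $1-4\delta$, some concatenation of list words has distortion at most $nd$ and total length at most $J_n+4\delta n^\alpha$.

Let the codebook consist of all concatenations of total length at most

$$r\triangleq q_n(\epsilon-4\delta)+4\delta n^\alpha.$$

Because $\sum_ie^{-\ell_i}\le1$ in each block, there are at most $e^r$ of them. Averaged over the lists, the excess-distortion probability is at most $\epsilon$, so the same holds for some realization of the lists. Replacing $4\delta$ by $\delta$ completes the proof of Theorem 1. ∎

## VI. Conclusion

For stationary sources, a locally uniform CLT for the tilted information implies equality of the operational and informational dispersions, while a CLT at one level does not. Under the fluctuation bound (5), the minimum code size is governed by $J_n$. Several questions remain.

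- We have not determined whether (6) alone implies (7). The joint normality in Theorem 3 may be unnecessary for finite alphabets.
- We exclude the at most countably many levels at which $\mathbb R$ is not differentiable.
- Our remainder is $o(1/\sqrt n)$. It would be useful to know which sources admit the remainder $O(\log n/n)$ obtained in [6] for Gaussian autoregressions.

## Appendix A: Proofs of the Technical Tools

*Proof of Lemma 1.* (a) Compare $\nu_{n,\mu}$ with $(1-t)\nu_{n,\mu}+t\nu$. Optimality gives

$$\mathbb E\log\big(1+t(e^{f_n-\Lambda_\nu}-1)\big)\le0.$$

Divide by $t$, let $t\downarrow0$, and apply Fatou's lemma.

(b) Let $\Delta=f_n(\mu')-f_n(\mu)$. Since $\Lambda_\nu$ is nondecreasing in the slope, (a) gives $\mathbb Ee^{-\Delta}\le1$. Hence

$$\mathbb E[e^{-\Delta}-1+\Delta]\le F_n(\mu')-F_n(\mu).$$

The integrand is nonnegative and vanishes only at $\Delta=0$, and $F_n$ is continuous. This proves continuity in probability. Taking $\mu'=\mu$ proves uniqueness.

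(c) By dominated convergence, $F_n(\mu)\to0$ as $\mu\to0$. Thus $\inf\mathbb R_n=0$, and the subgradients of $\mathbb R_n$ are negative where it is positive.

Suppose that $\mathbb R_n$ has two subgradients at $u$. Then $F_n(\mu)=n\mathbb R_n(u)+\mu nu$ on an interval of slopes. Let $\nu$ be optimal at its midpoint. The concave function $\mathbb E\Lambda_\nu(X^n,\cdot)$ dominates $F_n$ and touches it there, so it equals $F_n$ on the interval. By the equality case of the Cauchy–Schwarz inequality, $\mathsf d_n(x,\cdot)$ is $\nu$-a.s. constant for almost every $x$. Then $F_n$ is proportional to $\mu$ on the interval, so $\mathbb R_n(u)=0$. Finally, a differentiable convex function is continuously differentiable. ∎

*Proof of Lemma 2.* Draw the words independently from the uniform mixture $\bar\nu$ of the distributions $\nu_{m,\mu}$, $\mu\in\mathcal G_m$. The first inequality follows from Lemma 1(a) and $\sum_ie^{-\ell_i}\le1$.

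Fix $x$ and $\mu$. Put $L=\Lambda_{\bar\nu}(x,\mu)$ and $p(t)=\bar\nu\{y:\mu\mathsf d_m(x,y)\le t\}$. Since $\int_0^\infty p(t)e^{-t}dt=e^{-L}$, the integral over $[0,L+1]$ is at least $e^{-L-1}$. So some $t\in[0,L+1]$ satisfies

$$p(t)e^{-t}\ge\frac{e^{-L-1}}{L+1}.$$

The first index $i$ with $\mu\mathsf d_m(x,Y_i)\le t$ is geometric with mean $1/p(t)$. Jensen's inequality now gives

$$\mathbb E[g_m(\mu)\mid X^m=x]\le L+3\log(1+L)+4.$$

Round $\mu$ up to $\mu'\in\mathcal G_m$. Then $\mu'/\mu\le1+1/m$, so by concavity,

$$\mathbb EL\le F_m(\mu')+\log(3m+1)\le F_m(\mu)+F_1(2\lambda)+\log(3m+1).$$

Hence $\mathbb E[g_m-f_m]\le C\log m$. Combine this with $\mathbb E(f_m-g_m)_+\le1$. ∎

*Proof of Lemma 3.* At both ends of the net, $A\ge2\tau>A(0)$. So $A$ attains its infimum at a point $\hat h$ between them. Let $e$ be the end farther from $\hat h$. There is a net point $p$ between $\hat h$ and $e$ with $|p-\hat h|\le\frac2N|e-\hat h|$. By convexity,

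$$\Big(1-\frac2N\Big)\big(A(p)-A(\hat h)\big)\le\frac2N\big(A(e)-A(p)\big)\le\frac{10\tau}N.\qquad∎$$

## Appendix B: Proofs of Theorems 2 and 3 and Corollary 1

Condition (6) implies (5) with $\alpha=1/2$. Apply Lemma 2 to the whole source block, and put $A\triangleq\sqrt n\,\hat\omega$. For any deterministic sequence $h_n\to0$,

$$A(h_n)=\Omega_n(h_n)-Z_n(\lambda+h_n)+o_P(1).\tag{20}$$

By Lemma 2 and a union bound, $f_n\le g_n+2\log n$ on all of $\mathcal G_n$ with probability tending to one. Therefore

$$Z_n(\lambda)\le\frac{J_n-n\mathbb R(d)}{\sqrt n}\le-\inf A+o_P(1).\tag{21}$$

*Proof of Theorem 2.* Since $\lambda_n\to\lambda$, we have $\frac1n\operatorname{Var}[\jmath(X^n,d)]=\operatorname{Var}[Z_n(\lambda_n)]\to v$.

Put $\Xi_n(\epsilon)\triangleq\sqrt n\,(R(n,d,\epsilon)-\mathbb R(d))$. Theorem 1 and the left side of (21) give

$$\liminf_n\Xi_n(\epsilon)\ge\sqrt v\,Q^{-1}(\epsilon).$$

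For the upper bound, fix $\tau>0$ and $N\ge3$. By (6) and (20), the hypothesis of Lemma 3 fails with limiting probability at most $2(N+2)Q(\tau/\sqrt v)$, read as $0$ when $v=0$. When the hypothesis holds, $-\inf A\le\tau(1+\frac{10}{N-2})$. Theorem 1 and (21) then give

$$\limsup_n\Xi_n(\epsilon)\le\Big(1+\frac{10}{N-2}\Big)\sqrt v\;Q^{-1}\Big(\frac\epsilon{2N+4}\Big).$$

For fixed $c>0$, $Q^{-1}(c\epsilon)/Q^{-1}(\epsilon)\to1$ as $\epsilon\to0$. Let $\epsilon\to0$ and then $N\to\infty$. ∎

*Proof of Theorem 3.* By Theorem 1, (1) holds for all $\epsilon$ exactly when $(J_n-n\mathbb R(d))/\sqrt n\Rightarrow\mathcal N(0,v)$. This variable dominates $Z_n(\lambda)$, which has that limit. Two ordered tight sequences have the same limit law only if their difference tends to zero in probability, as one sees by taking expectations of arctangents. This proves the equivalence with (7).

Now assume the joint CLT, and let $\Omega_n(h_n)\le3\tau$. Convexity of $A$ and (20) give

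$$\tfrac12\big(Z_n(\lambda)+Z_n(\lambda+h_n)\big)-Z_n(\lambda+h_n/2)\le\tfrac32\tau+o_P(1).$$

Let $(G_0,G_{1/2},G_1)$ be a subsequential limit of the triple. Then $\frac12(G_0+G_1)-G_{1/2}$ is a centered Gaussian variable that is bounded above, so it is zero. All three coordinates have variance $v$, which gives

$$\operatorname{Var}[G_0-G_1]=2v+2v-4v=0.$$

Thus $Z_n(\lambda+h)=Z_n(\lambda)+o_P(1)$ at every net point. On the event $|Z_n(\lambda)|\le\tau/2$, up to probability $o(1)$, Lemma 3 yields

$$-\inf A\le Z_n(\lambda)+\frac{10\tau}{N-2}+o_P(1).$$

Let $N\to\infty$ and then $\tau\to\infty$ in (21) to obtain (7). ∎

*Proof of Corollary 1.* (a) Let $\mu_n\to\lambda$. Choose supergradients $d_n$ of $F_n/n$ and $d_n'$ of $F$ at $\mu_n$. Strict convexity of $\mathbb R$ makes $F$ differentiable at $\lambda$, so $d_n,d_n'\to d$ [17, Th. 24.5].

By Lemma 1(c), $-\mathbb R_n'(d_n)=\mu_n$. Hence $Z_n(\mu_n)$ and $\zeta_n(d_n)$ differ by a constant. Furthermore,

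$$0\le\mathbb EZ_n(\mu_n)\le\sqrt n\big(\mathbb R_n(d_n')-\mathbb R(d_n')\big)=\mathbb E\zeta_n(d_n')\to0.$$

Since also $\mathbb E\zeta_n(d_n)\to0$, (6) follows.

(b) This is Osgood's category argument. The hypothesis says that $\zeta_n(u)\to\mathcal N(0,v(u))$ in the quadratic Wasserstein distance $\mathcal W_2$. By Lemma 1, the law of $\zeta_n(u)$ is weakly continuous in $u$. As $\mathcal W_2$ is weakly lower semicontinuous, the sets

$$E_{K,\delta}\triangleq\{u\in\mathcal I:\mathcal W_2(\zeta_n(u),\zeta_{n'}(u))\le\delta\text{ for all }n,n'\ge K\}$$

are closed in $\mathcal I$. For each $\delta$ they cover $\mathcal I$. By Baire's theorem, every $d$ outside a meager set is, for each $\delta>0$, interior to some $E_{K,\delta}$.

Take such a $d$ and let $d_n\to d$. For large $n$, both $\zeta_n(d_n)$ and $\zeta_K(d_n)$ are within $\delta$ of $\mathcal N(0,v(d_n))$. Since $\zeta_K(d_n)\Rightarrow\zeta_K(d)$, the sequence $v(d_n)$ is bounded, and $\limsup|\sqrt{v(d_n)}-\sqrt{v(d)}|\le2\delta$. As $\delta$ is arbitrary, the hypothesis of (a) holds. Finally, discard the countably many $d$ at which $\mathbb R$ is not differentiable. ∎

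## Appendix C: Proof of Theorem 4

The source switches slowly between two memoryless regimes whose functions $F$ cross at the slope $\lambda$.

### A. The regime process

Consider the primitive substitution

$$+\ \mapsto\ +++++-\,,\qquad-\ \mapsto\ -----+\,.$$

Its subshift has a unique invariant measure. This measure is ergodic and assigns to each word its frequency in a fixed point of the substitution [18]. Let $\{\Theta_t\}\subset\{\pm1\}$ have this law. Put $\Sigma_n=\sum_{t=1}^n\Theta_t$ and $\beta=\log4/\log6$. Since $4^4>6^3$, we have $3/4<\beta<1$.

The fixed point is a concatenation of level-$l$ blocks, each of length $6^l$ and sum $\pm4^l$. We need three consequences.

- At most $24n$ words of length $n$ occur. If $6^{l-1}<n\le6^l$, a word is determined by two consecutive level-$l$ blocks and an offset.
- $|\Sigma_n|\le14n^\beta$, because a word splits into at most ten blocks of each level. In particular, $\mathbb E\Theta_t=0$.
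- There is $c>0$ such that $\mathbb P[\Sigma_n\ge n^\beta/2]\ge c$ for $n=6^l$. Half of the level-$l$ blocks have sum $n^\beta$. Shifting the window by $r\le56^{-1/\beta}n$ changes the sum by at most $28r^\beta\le n^\beta/2$.

Given $\Theta$, let the $X_t$ be independent. Their law is $P_+=(\frac23,\frac16,\frac16)$ when $\Theta_t=+1$, and $P_-=(\frac12,\frac12,0)$ otherwise. The source is stationary and ergodic.

### B. The tilted information

Let $z=e^{-\mu}<1/4$, and define

$$f_+(x)=-\log P_+(x)-\log(1+2z),\qquad f_-(x)=\log2-\log(1+z).$$

On the respective supports, these equal $\Lambda_{\nu_\pm}(x,\mu)$, where $\nu_+=((1+2z)P_+-z)/(1-z)$ and $\nu_-=P_-$. Direct summation shows that

$$\sum_xP_\pm(x)e^{f_\pm(x)-\mu\mathsf d(x,y)}\le1\quad\text{for every }y.$$

Put $\bar f=\sum_tf_{\Theta_t}(X_t)$. Conditioning on $\Theta$ gives $\mathbb Ee^{\bar f-f_n}\le1$. The uniform mixture $\nu$, over the regime words, of the corresponding products of $\nu_\pm$ satisfies $\Lambda_\nu\le\bar f+\log(24n)$. By Lemma 1(a), uniformly in $\mu>\log4$,

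$$\|f_n-\bar f\|_2=O(\log n),\qquad0\le F_n-\mathbb E\bar f\le\log(24n).\tag{22}$$

Hence $F=(F_++F_-)/2$, where $F_+=H(P_+)-\log(1+2z)$, $F_-=f_-$, and $H$ denotes entropy. This function is smooth, with $F''<0$.

Let $G=(F_+-F_-)/2$, so that $G'>0$. We have $G=0$ exactly when

$$\frac{2(1+2z)}{1+z}=e^{H(P_+)}=13.5^{1/3}.$$

The right side lies in $(2,2.4)$, so there is a root $\lambda>\log4$. Set $d=F'(\lambda)$. For small $h$,

$$\jmath_n(\lambda+h)=n\mathbb R(d)-n\omega(h)+\Sigma_nG(\lambda+h)+B_n+e_n(h),\tag{23}$$

where $\|e_n(h)\|_2=O(\log n)$ and

$$B_n=\sum_{t\le n:\,\Theta_t=1}\big(-\log P_+(X_t)-H(P_+)\big).$$

Given $\Theta$, $B_n$ is a sum of $n/2+O(n^\beta)$ i.i.d. centered terms of variance $\frac29\log^24$.

### C. The two dispersions

The slope $\lambda_n$ maximizes $F_n(\mu)-\mu nd$. By (22), $n\omega(\lambda_n-\lambda)\le\log(24n)$, so $\lambda_n-\lambda=O(\sqrt{\log n/n})$. Since $G(\lambda)=0$ and $\beta<1$, it follows that $\Sigma_nG(\lambda_n)=o(\sqrt n)$ surely. Now (23) gives the asserted CLT, with convergence of second moments.

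Next take $n=6^l$ and $h=c_1n^{\beta-1}$, with $c_1>0$ small. We have $\omega(h)=O(h^2)$ and $G'(\lambda)>0$. So on the event $\Sigma_n\ge n^\beta/2$, (23) gives, for some $c_2>0$,

$$\jmath_n(\lambda+h)\ge n\mathbb R(d)+c_2n^{2\beta-1}+O_P(\sqrt n).$$

Because $2\beta-1>1/2$, (10) implies that for every $\epsilon<c$ and all large $n=6^l$,

$$\log M^\star(n,d,\epsilon)\ge n\mathbb R(d)+\tfrac12c_2n^{2\beta-1}.$$

Thus $V(d)=\infty$. ∎

## Appendix D: Proof of Theorem 5

The infimum in (3) is attained for any square-integrable random vector. Indeed, $\nu\mapsto\mathbb E\Lambda_\nu$ is lower semicontinuous on the vaguely compact set of subprobability measures, and normalizing $\nu$ can only decrease it.

Write $f[U]$ for the variable $f_n(\mu)$ associated with a random vector $U$. All bounds below are uniform in $\mu\in[\lambda/2,2\lambda]$. We may assume $\beta<1$.

### A. A perturbation bound

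**Lemma 5.** *Let $U=U'+B+E$, where the coordinates of $U$ and $U'$ have $L^4$ norm at most $K$. Suppose that $B$ takes values in a countable set that carries a probability mass function $\pi$. Then, with $C$ depending only on $K$ and $\lambda$,*

$$\|f[U]-f[U']\|_2\le C\Big(1+\|\log\pi(B)\|_2+\sum_t\big(\|E_t\|_4+\|E_t\|_4^2\big)\Big).\tag{24}$$

*Proof.* Let $\nu'$ be optimal for $U'$, and let $Y$ be the output of the optimal test channel. Replacing $Y$ by $\mathbb E[U'\mid Y]$ does not increase the mutual information. It strictly decreases the distortion unless the two agree. Hence $Y=\mathbb E[U'\mid Y]$, and $\hat Y\triangleq\mathbb E[Y\mid U']$ satisfies $\|\hat Y_t\|_4\le K$.

Let $\nu=\nu'*\pi$. Jensen's inequality under the test channel gives

$$\begin{aligned}\Lambda_\nu(U,\mu)&\le-\log\pi(B)+\Lambda_{\nu'}(U'+E,\mu)\\&\le-\log\pi(B)+f[U']+\mu\sum_t\big(2E_t(U'_t-\hat Y_t)+E_t^2\big).\end{aligned}$$

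By Lemma 1(a) and Hölder's inequality, $\|(f[U]-f[U'])_+\|_2$ obeys the bound (24). Now exchange $U$ and $U'$. ∎

### B. Separating a block from its surroundings

For an interval $I$, let $\tilde X_I\triangleq\mathbb E[X_I\mid\xi_I]$. We claim that $X_I-\tilde X_I=B+E$, with the right side of (24) at most $C|I|^\gamma$ for some $\gamma\in(0,1/2)$. It suffices to take $I=\{1,\dots,n\}$.

In case (i), take $B=0$. Then $\|E_t\|_4\le C\min(t,n+1-t)^{-\beta}$, so $\gamma=1-\beta$ works.

In case (ii), $X_t-\tilde X_t=W_t\triangleq\sum_{i\ge t}\psi_i\xi_{t-i}$. The fourth-moment bound for sums of independent variables gives

$$\|W_t\|_4\le C,\qquad\|W_{t+1}-W_t\|_4\le Ct^{-\beta-1/2}.$$

Let $\gamma_0=(3-2\beta)/4<1/2$, and place knots at the points $\lceil i^{1/\gamma_0}\rceil$, $i\ge1$. Let $t'$ be the last knot not exceeding $t$. Then $t-t'\le Ct^{1-\gamma_0}$ and $t'\ge t/C$. Put $B_t=\lfloor nW_{t'}\rfloor/n$, so that

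$$\|E_t\|_4\le Ct^{\gamma_0-1}+1/n.$$

The vector $B$ is specified by at most $n^{\gamma_0}$ integers. Giving each integer $i$ a mass proportional to $(1+|i|)^{-2}$ yields $\|\log\pi(B)\|_2=O(n^{\gamma_0}\log n)$. Thus any $\gamma\in(\gamma_0,1/2)$ works.

### C. The central limit theorem

Put $\tilde f_I\triangleq f[\tilde X_I]$, a function of $\xi_I$. For adjacent intervals $I$ and $I'$, the vectors $\tilde X_I$ and $\tilde X_{I'}$ are independent. By Lemma 1(a) and Jensen's inequality, the product of their minimizers is optimal for their concatenation. Its variable $f$ is therefore $\tilde f_I+\tilde f_{I'}$. Lemma 5 gives

$$\|f[X_I]-\tilde f_I\|_2\le C|I|^\gamma,\qquad\|\tilde f_{I\cup I'}-\tilde f_I-\tilde f_{I'}\|_2\le C|I\cup I'|^\gamma.\tag{25}$$

In particular, $|F_{2n}-2F_n|\le Cn^\gamma$. Telescoping gives $0\le F_n-nF\le Cn^\gamma$.

We now use a dyadic decomposition familiar from the study of the range of a random walk [19]. Fix $L=2^l$, and bisect an interval of length $2^p\ge L$ down to length $L$. The defects in (25) at any one level are independent. So $\tilde f$ of the interval and the sum over its subintervals of length $L$ differ, after centering, by at most

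$$C\sum_{i=l+1}^p2^{(p-i)/2}\,2^{i\gamma}\le C\,2^{p/2}L^{\gamma-1/2}$$

in $L^2$. Split a general $n$ according to its binary expansion, longest interval first. By (25), this costs $O(n^\gamma\log n)$, and the intervals shorter than $L$ contribute a bounded amount. Writing $\phi_i(\mu)$ for the centered variable $\tilde f$ of the $i$-th interval of length $L$, we obtain

$$\limsup_{n\to\infty}\ \sup_\mu\Big\|Z_n(\mu)-\frac1{\sqrt n}\sum_{i\le n/L}\phi_i(\mu)\Big\|_2\le CL^{\gamma-1/2}.\tag{26}$$

The $\phi_i(\mu)$ are i.i.d. Lemma 1(a), with $\nu$ a point mass at $0$, bounds $\tilde f_I$ by $2\lambda\sum_{t\in I}\tilde X_t^2$ plus a variable with an exponential tail. Hence the variables $\phi_1(\mu)^2$ are uniformly integrable in $\mu$. By Lemma 1(b), $\phi_1(\mu)$ is continuous in $L^2$.

Letting $L\to\infty$ in (26) now shows three things:

- $\|Z_n(\lambda)\|_2^2$ converges to some $v$.
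- $Z_n(\lambda)\Rightarrow\mathcal N(0,v)$.
- $\|Z_n(\mu)-Z_n(\lambda)\|_2\to0$ as $(n,\mu)\to(\infty,\lambda)$.

Thus (6) and the joint CLT hold, and Theorems 2 and 3 apply. ∎

## References

[1] P. Tian and V. Kostina, "The dispersion of the Gauss–Markov source," *IEEE Trans. Inf. Theory*, vol. 65, 2019; arXiv:1804.09418.

[2] C. E. Shannon, "Coding theorems for a discrete source with a fidelity criterion," *IRE Nat. Conv. Rec.*, 1959.

[3] A. Ingber and Y. Kochman, "The dispersion of lossy source coding," in *Proc. Data Compression Conf.*, 2011.

[4] V. Kostina and S. Verdú, "Fixed-length lossy compression in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[5] P. Tian and V. Kostina, "Nonstationary Gauss–Markov processes: Parameter estimation and dispersion," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[6] E. Taşçı and V. Kostina, "Dispersion of Gaussian sources with memory," arXiv:2602.09176, 2026.

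[7] B. Krishnamachari, "A block hierarchy for rate–distortion and dispersion of binary Markov sources," arXiv:2603.07435, 2026.

[8] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, 1974.

[9] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[10] I. Kontoyiannis, "Pointwise redundancy in lossy data compression and universal lossy data compression," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[11] I. Kontoyiannis and J. Zhang, "Arbitrary source models and Bayesian codebooks in rate-distortion theory," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[12] B. Oğuz and V. Anantharam, "Pointwise lossy source coding theorem for sources with memory," in *Proc. IEEE Int. Symp. Inf. Theory*, 2012.

[13] V. Kostina, "Data compression with low distortion and finite blocklength," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[14] E.-H. Yang, Z. Zhang and T. Berger, "Fixed-slope universal lossy data compression," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

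[15] C. T. Li, "Pointwise redundancy in one-shot lossy compression via Poisson functional representation," arXiv:2401.14805, 2024.

[16] A. Ortega and K. Ramchandran, "Rate-distortion methods for image and video compression," *IEEE Signal Process. Mag.*, vol. 15, 1998.

[17] R. T. Rockafellar, *Convex Analysis*. Princeton Univ. Press, 1970.

[18] M. Queffélec, *Substitution Dynamical Systems: Spectral Analysis*, 2nd ed. Springer, 2010.

[19] J.-F. Le Gall, "Propriétés d'intersection des marches aléatoires, I," *Comm. Math. Phys.*, vol. 104, 1986.
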